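\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Rainbow Thresholds in One Round}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Han and Yuan that the
rainbow threshold of an increasing family is within a logarithmic factor of its
fractional expectation-threshold, together with its spread and Spiro-spread
versions. The argument samples the colored random set once and modifies it once;
it needs no uncolored threshold theorem, no iterated sprinkling and no coupling
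between models.
\end{abstract}
\maketitle

\section{Introduction}

The theorems of Frankston, Kahn, Narayanan, and Park~\cite{FKNP} and of Park and
Pham~\cite{PP} locate the threshold of every increasing family up to a
logarithmic factor. Answering a question of Bell, Frieze, and
Marbach~\cite{BFM}, Han and Yuan~\cite{HY} showed that the first of these
theorems survives when the ground set is randomly colored and the desired set
must be rainbow. Their proof is a reduction to~\cite{FKNP}. In this note we
prove their theorem from first principles, by one extremal choice and one union
bound.

\subsection{Thresholds}
Throughout, $X$ is a finite set, logarithms are to base $2$, and for
$p\in[0,1]$ the random set $X_p$ contains each element of $X$ independently with
probability $p$. A family $\F\subseteq 2^X$ is \emph{increasing} if it is closed
under taking supersets; we always assume $\F\ne\emptyset,2^X$. Its
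\emph{threshold} $p_c(\F)$ is the solution of $\P[X_p\in\F]=1/2$, and $\ell(\F)$
is the largest size of a minimal member of $\F$.

Following Talagrand~\cite{T10}, call $\F$ \emph{weakly $q$-small} if some
$g:2^X\to[0,\infty)$ satisfies
\begin{equation}\label{eq:small}
\sum_{T\subseteq S}g(T)\ge 1\quad\text{for all }S\in\F,
\qquad\text{and}\qquad
\sum_{T\subseteq X}g(T)q^{|T|}\le\frac12 .
\end{equation}
The largest such $q$ is the \emph{fractional expectation-threshold} $q_f(\F)$.
Allowing only $\{0,1\}$-valued $g$ gives the \emph{expectation-threshold}
$q(\F)$. The following was conjectured in~\cite{T10} and proved in~\cite{FKNP},
using ideas of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ}.

\begin{thm}[\cite{FKNP}]\label{thm:FKNP}
For an absolute constant $K$, every increasing $\F$ satisfies
$p_c(\F)\le Kq_f(\F)\log(2\ell(\F))$.
\end{thm}

Park and Pham~\cite{PP} later replaced $q_f(\F)$ by $q(\F)$. We use neither
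result.

\subsection{Rainbow Thresholds}
A \emph{hypergraph} $\H$ on $X$ is a nonempty finite collection of subsets of
$X$, called \emph{edges}, possibly with repetitions. It is \emph{$r$-bounded} if
no edge has more than $r$ elements. Give each element of $X$ a uniformly random
color from $[k]=\{1,\dots,k\}$, independently of the other colors and of $X_p$.
A set is \emph{rainbow} if its elements have distinct colors. With $\H$ and $k$
understood, put
\[
\phi(p):=\P[X_p\text{ contains no rainbow edge of }\H].
\]
For an increasing $\F$ and $k\ge\ell(\F)$, take $\H$ to be the family of minimal
members of $\F$, and define the \emph{rainbow threshold}
\[
p_c^k(\F):=\max\{p\in[0,1]:\phi(p)\ge 1/2\}.
\]
As in~\cite{HY}, this is the solution of $\phi(p)=1/2$ whenever there is one;
otherwise it is $1$ (see the appendix).

We prove the main theorem of~\cite{HY} with an explicit constant.

\begin{thm}[{\cite[Theorem 2]{HY}}]\label{thm:main}
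For every finite $X$, increasing $\F\subseteq 2^X$, and integer $k\ge\ell(\F)$,
\[
q_f(\F)\le p_c^k(\F)\le 8e\,q_f(\F)\log(2\ell(\F)).
\]
\end{thm}

For $\ell\ge2$ we have $\log(2\ell)\le2\log\ell$, which gives the form stated
in~\cite{HY}. Since $p_c(\F)\le p_c^k(\F)$, our proof also reproves
Theorem~\ref{thm:FKNP}.

\subsection{Spreadness}
A hypergraph $\H$ is \emph{$\kappa$-spread} if each $T\subseteq X$ lies in at
most $\kappa^{-|T|}|\H|$ edges, counted with multiplicity. The next theorem was
obtained in~\cite{BFM} under extra hypotheses, including $\kappa=\Omega(r)$, and
in general in~\cite{HY}.

\begin{thm}[{\cite[Theorem 3]{HY}}]\label{thm:spread}
For some absolute constant $C$, if $\H$ is $r$-bounded and $\kappa$-spread,
$k\ge r\ge2$, and $C\log r/\kappa\le p\le1$, then $\phi(p)\le1/\log r$.
\end{thm}

Spiro~\cite{S23} introduced a finer condition under which the logarithm can be
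reduced.

\begin{defn}\label{def:spiro}
Let $q>0$, let $\lambda\ge2$, and let $r_1>\dots>r_\lambda$ be positive
integers. An $r_1$-bounded hypergraph $\H$ is
\emph{$(q;r_1,\dots,r_\lambda)$-spread} if, whenever $1\le i<\lambda$,
$j\ge r_{i+1}$, and $A$ is a subset of an edge with $r_{i+1}\le|A|\le r_i$, at
most $q^j|\H|$ edges meet $A$ in exactly $j$ elements.
\end{defn}

Han and Yuan proved the following for $r_1$-uniform $\H$. Our argument does not
need uniformity.

\begin{thm}[{cf.\ \cite[Theorem 5]{HY}}]\label{thm:spiro}
Let $\H$ be $(1/\kappa;r_1,\dots,r_\lambda)$-spread and $k$-bounded, with
$r_\lambda=1$. If $C\ge400$ and $C\lambda/\kappa\le p\le1$, then
$\phi(p)\le400/(C\lambda)$.
\end{thm}

The applications in~\cite{HY} to rainbow Hamilton $\ell$-cycles, powers of
Hamilton cycles, spanning trees and perfect matchings come from
Theorems~\ref{thm:spread} and~\ref{thm:spiro} and known spreadness estimates, so
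we do not repeat them.

\subsection{A layered version}
We derive all three theorems from one inequality, in which $p$ is split among
$m$ layers.

\begin{thm}\label{thm:layer}
Let $r_1>\dots>r_m>r_{m+1}=0$ be integers, and let $p_1,\dots,p_m$ be positive
numbers with sum $p\le1$. Let $\H$ be $r_1$-bounded and $k$-bounded. Then there
are random sets $A_1,\dots,A_m$, where $A_i$ is always a subset of an edge and
$|A_i|\le r_i$, such that for every $S\in\H$,
\begin{equation}\label{eq:layer}
\phi(p)\le\sum_{i=1}^m\ \sum_{\substack{T\subseteq S\\ |T|>r_{i+1}}}
\Bigl(\frac{e}{p_i}\Bigr)^{|T|}\,\P[T\subseteq A_i].
\end{equation}
\end{thm}

The same sets $A_i$ serve every $S$. Thus, after scaling, the terms on the right
of~\eqref{eq:layer} supply the function $g$ in~\eqref{eq:small}.

The proofs of Theorem~\ref{thm:FKNP} and its strengthening
in~\cite{FKNP,PP}, and the shorter ones in~\cite{MNSZ,PV,TV}, reveal $X_p$ in
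about $\log\ell$ successive rounds. Colors obstruct this, since an element
revealed early with the wrong color is unavailable later. In~\cite{BFM} the
edges spoiled in this way are discarded, at the price of the extra hypotheses.
Han and Yuan instead build a spread multi-hypergraph on $X\times[k]$, apply the
spread theorem of~\cite{FKNP} to it, return to one color per element by a
coupling of McDiarmid~\cite{MD80}, and reach $q_f$ by linear programming
duality. We sample all layers at once and overwrite the data on a single set.
The old values on that set do not affect the distribution of the result, so the
obstruction never arises.

Several ingredients are borrowed. The minimality argument and the halving of
sizes come from Park and Pham's minimum fragments~\cite{PP}; for their use with
product measures see~\cite{PV}. Averaging over the rainbow colorings of an edge
is from~\cite{BFM,HY}. The closest precedent for our layers is the multiscale
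selector estimate in~\cite[Section 2]{OAI}, which develops Pham's towers of
fragments~\cite{Pham}. There, too, the elements receive independent labels,
which are then changed in a minimal way. What we add is the choice of the
\emph{highest} level at which a repair is possible, so that one set at one level
suffices, and the observation that colors can be overwritten in the same step.

\medskip
Section~\ref{sec:layer} proves Theorem~\ref{thm:layer}. We deduce
Theorems~\ref{thm:spread} and~\ref{thm:spiro} in Section~\ref{sec:spread} and
Theorem~\ref{thm:main} in Section~\ref{sec:main}, and close with two remarks in
Section~\ref{sec:rem}. Sections~\ref{sec:layer} and~\ref{sec:main} alone form
the complete proof of the main theorem.

\section{Proof of Theorem~\ref{thm:layer}}\label{sec:layer}

A \emph{state} $\omega$ assigns to each element of $X$ a color in $[k]$ and a
\emph{level} in $\{1,\dots,m,\infty\}$. In a random state all these choices are
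independent, colors are uniform, and each element has level $i$ with probability
$p_i$ and level $\infty$ with probability $1-p$. Say that $\omega$ \emph{fails}
if no rainbow edge has all its levels finite. The elements of finite level form
a copy of $X_p$, so a random state fails with probability $\phi(p)$.

For $i\in[m]$, call an edge \emph{$i$-good} in $\omega$ if it is rainbow, all
its elements have level at most $i$, and at most $r_i$ of them have level
exactly $i$. Fix an ordering of $\H$. Let $A_i(\omega)$ be the set of elements
of level $i$ in the first $i$-good edge, or $\emptyset$ if there is no such
edge. Evaluated at a random state, these are the sets $A_i$ of the theorem.

Now fix $S\in\H$ and an injection $c:S\to[k]$. For $T\subseteq S$, let
$\omega^{i,T}$ be obtained from $\omega$ by giving each $x\in T$ the color
$c(x)$ and the level $i$.

\begin{lem}\label{lem:repair}
If $\omega$ fails, then there are $i\in[m]$ and $T\subseteq S$ with
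$T\subseteq A_i(\omega^{i,T})$ and $|T|>r_{i+1}$.
\end{lem}

\begin{proof}
Call $(i,T)$ a \emph{repair} if $\omega^{i,T}$ has an $i$-good edge. The pair
$(1,S)$ is a repair. Choose a repair with $i$ as large as possible and, subject
to this, with $T$ minimal. Let $E$ be the first $i$-good edge in $\omega^{i,T}$.

As $E$ is also $i$-good in $\omega^{i,T\cap E}$, minimality gives
$T\subseteq E$. The elements of $T$ have level $i$ in $\omega^{i,T}$, so
$T\subseteq A_i(\omega^{i,T})$.

Suppose that $|T|\le r_{i+1}$. If $i=m$, then $T=\emptyset$, so $E$ is $m$-good
in $\omega$ and $\omega$ does not fail. If $i<m$, then in $\omega^{i+1,T}$ the
edge $E$ is still rainbow, the elements of $T$ have level $i+1$, and those of
$E\setminus T$ have level at most $i$. Hence $(i+1,T)$ is a repair, contrary to
the choice of $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
Let $\omega$ be a random state, and fix $i\in[m]$ and $T\subseteq S$. By
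independence, $\omega^{i,T}$ is distributed as $\omega$ conditioned on every
$x\in T$ having color $c(x)$ and level $i$. The conditioning event has
probability $(p_i/k)^{|T|}$. So Lemma~\ref{lem:repair} and the union bound give
\begin{align*}
\phi(p)&\le\sum_{i,T}\P\bigl[T\subseteq A_i(\omega^{i,T})\bigr]\\
&\le\sum_{i,T}\Bigl(\frac{k}{p_i}\Bigr)^{|T|}\,
\P\bigl[T\subseteq A_i(\omega)\text{ and $\omega$ colors $T$ as $c$ does}\bigr],
\end{align*}
where the sums run over $i\in[m]$ and $T\subseteq S$ with $|T|>r_{i+1}$.

Average this over all injections $c:S\to[k]$, noting that $A_i(\omega)$ does not
depend on $c$. For fixed $\omega$ and $|T|=t$, the proportion of injections that
color $T$ as $\omega$ does is at most
\[
\frac1{k(k-1)\cdots(k-t+1)}\le\frac1{k^t}\cdot\frac{t^t}{t!}
\le\Bigl(\frac ek\Bigr)^t,
\]
because $1-j/k\ge1-j/t$ for $0\le j<t\le k$. The powers of $k$ cancel, leaving
\eqref{eq:layer}.
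\end{proof}

\section{Proof of Theorems~\ref{thm:spread} and~\ref{thm:spiro}}
\label{sec:spread}

Here we average~\eqref{eq:layer} over $S$. As in~\cite{FKNP,PP}, a small error
probability is obtained by giving extra weight to the last layers.

\begin{proof}[Proof of Theorem~\ref{thm:spiro}]
Set $m=\lambda$ and $r_{\lambda+1}=0$, and for $i\in[\lambda]$ let
\[
d_i=\lambda+1-i,\qquad
p_i=\frac{C}{3\kappa}\Bigl(1+\frac{\lambda}{d_i^2}\Bigr),\qquad
a_i=\frac{2e}{\kappa p_i}\le\min\Bigl\{\frac12,\frac{6e\,d_i^2}{C\lambda}\Bigr\}.
\]
Then $\sum_ip_i\le C\lambda/\kappa\le p$. Since $\phi$ is nonincreasing,
Theorem~\ref{thm:layer} bounds $\phi(p)$ by the right side of~\eqref{eq:layer}.

Let $S$ be a uniformly random edge, independent of the sets $A_i$. For
$j>r_{i+1}$ we have
\[
\P\bigl[|S\cap A_i|=j\bigm|A_i\bigr]\le\kappa^{-j}.
\]
This is trivial if $|A_i|<j$, and otherwise follows from
Definition~\ref{def:spiro}. (For $i=\lambda$ we then have $|A_i|=j=1$, and we
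use the definition with index $\lambda-1$.) If $|S\cap A_i|=j$, then $S\cap A_i$
has $2^j$ subsets $T$, each with $(e/p_i)^{|T|}\le(e/p_i)^j$, and none of them
has $|T|>r_{i+1}$ unless $j>r_{i+1}$. Also $r_{i+1}+1\ge d_i$, as the $r_i$ are
strictly decreasing integers. Averaging~\eqref{eq:layer} therefore gives
\[
\phi(p)\le\sum_{i=1}^\lambda\sum_{j\ge d_i}a_i^j
\le\sum_{i=1}^\lambda a_i2^{2-d_i}
\le\frac{24e}{C\lambda}\sum_{d\ge1}\frac{d^2}{2^d}
=\frac{144e}{C\lambda}<\frac{400}{C\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
We pass from spread to Spiro spread as in~\cite{S23}. Let
$\lambda=\lceil\log r\rceil+1$ and $r_i=2^{\lambda-i}$, so that $r_1\ge r$ and
$2\le\lambda\le3\log r$. If $|A|\le r_i$ and $j\ge r_{i+1}=r_i/2$, then the
proportion of edges meeting $A$ in exactly $j$ elements is at most
$\binom{|A|}{j}\kappa^{-j}\le(4/\kappa)^j$. Thus $\H$ is
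$(4/\kappa;r_1,\dots,r_\lambda)$-spread. If
$p\ge4800\log r/\kappa\ge400\lambda\cdot(4/\kappa)$, then
Theorem~\ref{thm:spiro} gives $\phi(p)\le1/\lambda\le1/\log r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

If $g$ and $q$ satisfy~\eqref{eq:small}, then
$1-\phi(q)\le\P[X_q\in\F]\le\E\sum_{T\subseteq X_q}g(T)\le1/2$. Hence
$q_f(\F)\le p_c^k(\F)$.

For the upper bound, let $p=p_c^k(\F)$, so that $p>0$ and $\phi(p)\ge1/2$. Write
$\ell=\ell(\F)$, and apply Theorem~\ref{thm:layer} to the minimal members of
$\F$ with
\[
m=\lfloor\log\ell\rfloor+1,\qquad r_i=\lfloor\ell/2^{i-1}\rfloor,\qquad p_i=p/m.
\]
Define
\[
g(T)=2\Bigl(\frac{em}{p}\Bigr)^{|T|}
\sum_{i\in[m]:\ r_{i+1}<|T|}\P[T\subseteq A_i].
\]
By~\eqref{eq:layer}, $\sum_{T\subseteq S}g(T)\ge2\phi(p)\ge1$ for every minimal
$S\in\F$, and hence for every $S\in\F$. If $r_{i+1}<t\le r_i$, then
$r_i\le2t-1$, so $A_i$ has at most $\binom{r_i}{t}\le2^{r_i-1}\le4^{t-1}$
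subsets of size $t$. With $q=p/(8em)$ we obtain
\[
\sum_{T\subseteq X}g(T)q^{|T|}
=2\sum_{i=1}^m\sum_{t=r_{i+1}+1}^{r_i}8^{-t}\,\E\binom{|A_i|}{t}
\le2\sum_{t\ge1}\frac{4^{t-1}}{8^{t}}=\frac12 .
\]
So $\F$ is weakly $q$-small, and
$p=8emq\le8e\,q_f(\F)\log(2\ell)$. \qed

\section{Concluding Remarks}\label{sec:rem}

First, the rainbow condition plays no special role before the last step of
Section~\ref{sec:layer}. Suppose that each edge comes with its own set of
admissible colorings, and with a distribution on them under which any $t$
elements receive any prescribed colors with probability at most $(b/k)^t$. The
same proof then gives~\eqref{eq:layer} for admissibly colored edges, with $b$ in
place of $e$.

Second, Han and Yuan asked whether $q_f(\F)$ can be replaced by $q(\F)$ in
Theorem~\ref{thm:main}, and pointed out that this would follow from Talagrand's
conjecture that $q_f(\F)=O(q(\F))$. A proof of that conjecture is given in the
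recent preprint~\cite{OAI}. Our argument does not yield the integral bound on
its own, because averaging over colorings produces a fractional cover. It would
be interesting to find an equally direct proof of that bound.

\appendix
\section{The definition of the rainbow threshold}

Let $\H$ consist of the minimal members of an increasing $\F$, and let
$k\ge\ell(\F)$. The function $\phi$ is a polynomial with $\phi(0)=1$, so the
maximum defining $p_c^k(\F)$ exists and is positive. It is nonincreasing on
$[0,1]$, since the sets $X_p$ can be taken nested, and $\phi(1)<1$ because
$k\ge\ell(\F)$. A nonconstant polynomial is not constant on any interval, so
$\phi$ is strictly decreasing on $[0,1]$. Hence $p_c^k(\F)$ is the unique
solution of $\phi(p)=1/2$ if $\phi(1)\le1/2$, and equals $1$ otherwise. The
second case does occur: for $\F=\{X\}$ and $|X|=k=3$ we have $\phi(1)=7/9$.

\end{document}
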